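\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\XX}{\mathscr X}
\newcommand{\PP}{\mathscr P}
\newcommand{\LL}{\mathscr L}
\newcommand{\II}{\mathscr I}
\newcommand{\OO}{\mathscr O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Symbols in third Galois cohomology]
{Symbols in the third Galois cohomology of function fields of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a global or local field $K$ which contains a primitive $\ell^{\rm th}$ root of unity, $\ell$ a prime. Suresh proved that a class in $H^3(F,\mu_\ell^{\otimes 3})$ is a symbol if it vanishes at the real places of $K$. We give a short proof of the full theorem. It takes place on a single regular model, and uses Serre's vanishing theorem in place of the ramification theory of division algebras on surfaces. For $\ell=2$ it also shows that finitely many such classes are symbols with two entries in common.
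\end{abstract}

\maketitle

\section{Introduction}

For a field $F$ and a prime $\ell\neq\chr(F)$, write $(a)\in H^1(F,\mu_\ell)$ for the Kummer class of $a\in F^*$. A \emph{symbol} is a cup product $(a_1)\cdots(a_n)\in H^n(F,\mu_\ell^{\otimes n})$. Symbols generate this group (\cite{V}), and one may ask how many are needed to write a given class. Over global and local fields one is enough, by class field theory.

Now let $F$ be the function field of a curve over a field $K$ containing a primitive $\ell^{\rm th}$ root of unity. Parimala and Suresh showed that $H^3(F,\mu_\ell^{\otimes3})$ consists of symbols when $K$ is $p$-adic with $p\neq\ell$ (\cite{PS1}) and when $K$ is a global field of positive characteristic (\cite{PS3}). For $\ell=2$ and any $p$-adic field $K$, this also follows from the equality $u(F)=8$ (\cite{Le}, \cite{PS2}); see \cite{Da} for higher local fields. Suresh then settled the remaining cases, in particular that of number fields (\cite[Theorem 7.7, Corollary 7.8]{Su2}). The purpose of this article is to give a short proof of his theorem (see \ref{main}).

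When $K$ is a number field, call a class over $F$ \emph{trivial at the real places} if, for each real place $\nu$ of $K$, it vanishes over the total ring of fractions $F_\nu$ of $F\otimes_KK_\nu$. For other $K$ this condition is understood to be empty.

\begin{theorem}[Suresh]\label{intro}
Let $F$ be the function field of a curve over a global or local field $K$, and $\ell\neq\chr(K)$ a prime such that $K$ contains a primitive $\ell^{\rm th}$ root of unity. A class in $H^3(F,\mu_\ell^{\otimes3})$ which is trivial at the real places is a symbol. In particular, all classes are symbols if $\ell\neq2$, if $K$ is local, or if $K$ has no ordering.
\end{theorem}

Consequences for quadratic forms and for zero-cycles on quadric fibrations are drawn in \cite[\S8]{Su2}. Suresh had shown earlier that over number fields, for $\ell=2$, finitely many classes have a common factor of degree one (\cite{Su1}). Our proof gives a common factor of degree two (see \ref{slots}).

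\begin{theorem}
If $\ell=2$, then finitely many classes $\zeta_i$ as in (\ref{intro}) can be written $\zeta_i=(a)\cdot(b_i)\cdot(f)$ with $a$ and $f$ independent of $i$.
\end{theorem}

We recall the method of \cite{PS1}, \cite{PS3} and \cite{Su2}. Given a class $\zeta$, one first builds a symbol algebra $\alpha=(a,b)$ which specializes to the residues of $\zeta$ on a regular model of $F$. One then finds $f$ with $\zeta=\alpha\cdot(f)$ by a local-global principle for divisibility by $\alpha$ (see also \cite{Pi}). This second step is the long one (\cite[\S\S5--6]{Su2}). The model is blown up repeatedly to control the ramification of $\alpha$ and to remove its chilly loops in the sense of Saltman (\cite{Sa}). The residues of $\alpha$ are lifted to a cyclic extension of $F$, and a first candidate for $f$ is corrected by a norm.

Here that step is removed altogether, by choosing $f$ before $b$. For $f$ we take any semi-local equation of a normal crossing curve containing the ramification of $\zeta$. Let $Z$ be the union of the supports of $\dv(a)$ and $\dv(f)$. Class field theory gives a function on $Z$ such that, for any lift $b$ of it, $\xi=\zeta-(a)\cdot(b)\cdot(f)$ is unramified along $Z$. By Serre's vanishing theorem there is a lift whose divisor is, modulo $\ell$, a divisor $D$ which is \emph{regular where it meets $Z$} (\ref{lift}). Then $\xi$ can ramify only along $D$, and its residues there have no non-zero local invariant. Away from $Z$ this is because $a$ and $f$ are units. On $Z$ it is because Kato's reciprocity law has only one term. So $\xi=0$ by Kato's Hasse principle.

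Several ingredients come from Suresh's paper. These are the choice of $a$ and the approximation argument (\ref{cyclic} and \ref{cft} are variants of \cite[Lemma 2.5, Proposition 3.5]{Su2}), the idea of making $b$ equal to $1$ along the divisor of $a$, and the local form $\pi_1^{\ell-1}+\pi_2$ of $b$ at a crossing (\cite[\S7]{Su2}). The one-term use of reciprocity also occurs there (\cite[Corollary 4.4]{Su2}). We prove all of these in the form needed. Prescribing a hypersurface to finite order is a standard device in Bertini theorems (cf.\ \cite{KA}), and Benoist has combined sections of line bundles with Kato's theorems to study sums of squares (\cite{Be}). Our contribution is the order of the choices and the use of (\ref{lift}), after which nothing remains to be corrected. The substantial results we quote are Serre's theorem, resolution of singularities of surfaces, class field theory and Kato's theorem (\ref{kato}). The last three are also used in \cite{Su2}.

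\section{Preliminaries}

Throughout, $\ell$ is a prime and $F$ is a field of characteristic different from $\ell$ with a fixed primitive $\ell^{\rm th}$ root of unity $\rho$. Using $\rho$ we identify $\mu_\ell$ with $\Z/\ell$, and $\mu_\ell^{\otimes3}$ with $\Z/\ell(2)=\mu_\ell^{\otimes2}$. The class $(a)$, viewed in $H^1(F,\Z/\ell)$, is written $[a)$.

Let $A$ be a normal domain with field of fractions $F$. A character $\chi\in H^1(F,\Z/\ell)$ is \emph{unramified on $A$} if it lies in the subgroup $H^1_{\text{\'et}}(A,\Z/\ell)$. It then has a specialization $\chi(x)\in H^1(\kappa(x),\Z/\ell)$ at each prime $x$ of $A$. If $\kappa(x)$ is finite, we identify $\chi(x)$ with its value on the Frobenius, an element of $\Z/\ell$.

\begin{lemma}\label{cyclic}
Suppose that $A$ is semi-local and that $\kappa(P)$ is finite for each maximal ideal $P$. Given elements $e_P\in\Z/\ell$, there exists $a\in A^*$ such that
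\begin{itemize}
\item $\chi=[a)$ is unramified on $A$, and $\chi(P)=e_P$ for each maximal ideal $P$;
\item if $\ell=2$, then $a-1$ is a square in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the classical equation which joins Kummer theory to Artin--Schreier theory (cf.\ \cite{SOS}). Put $\lambda=\rho-1$. In the cyclotomic ring $\Z[\rho]$, which maps to $A$, the element $\lambda^{\ell-1}$ divides $\ell$. Hence
$$\Phi(X)=\lambda^{-\ell}\big((1+\lambda X)^\ell-1\big)$$
is a monic polynomial over $\Z[\rho]$ in which the coefficients of $X^2,\dots,X^{\ell-1}$ are divisible by $\lambda$. As $\Phi(0)=\Phi(1)=0$, we get $\Phi\equiv X^\ell-X$ modulo $\lambda$.

Let $u\in A$ be such that $a=1+\lambda^\ell u$ is a unit. The group $\Z/\ell$ acts on the free $A$-algebra $B=A[X]/(\Phi(X)-u)$ by $X\mapsto\rho X+1$, and this multiplies $\theta=1+\lambda X$ by $\rho$. The fibre of $B$ at a prime not containing $\lambda$ is the Kummer algebra $\theta^\ell=a$. At a prime containing $\lambda$ it is the Artin--Schreier algebra $X^\ell-X=u$. So $B$ is a Galois $A$-algebra with generic fibre $[a)$. By Kummer theory or Artin--Schreier theory, a suitable value of $u$ in $\kappa(P)$ gives $a\notin P$ and $\chi(P)=e_P$. The Chinese remainder theorem provides $u\in A$ with these values.

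If $\ell=2$, then $a=1+4u$, and it suffices to see that each value can be taken to be a square: we then lift square roots. This is clear if $\chr\kappa(P)=2$, and if $e_P=0$ we take the value $0$. Otherwise write a non-square of the finite field $\kappa(P)$ as $c^2+d^2$ and take the value $(d/2c)^2$.
\end{proof}

Now let $\XX$ be a regular integral scheme with function field $F$, projective over a noetherian ring, whose local rings $(\OO_P,\mm_P)$ at closed points have dimension two. A \emph{curve} on $\XX$ is a reduced closed subscheme of pure codimension one. An irreducible curve $C$ defines a valuation $\nu_C$ of $F$, with completion $F_C$ and residue field $\kappa(C)$. We write $g(C)\in\kappa(C)$ for the residue class of $g$. An effective divisor through a closed point $P$ is regular at $P$ exactly when its local equation is not in $\mm_P^2$.

\begin{prop}\label{lift}
Let $Z$ be a curve on $\XX$, and $S\subset Z$ a finite set of closed points which contains the singular points of $Z$ and meets every component. Let $b_C\in\kappa(C)^*$ be given for each component $C$ of $Z$. Suppose that for each $P\in S$ there is $b_P\in\OO_P\setminus\mm_P^2$ with $b_P(C)=b_C$ for all components $C$ through $P$. Then there exist $b\in F^*$ and an effective divisor $D$ such that
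\begin{itemize}
\item $\nu_C(b)=0$ and $b(C)=b_C$ for each component $C$ of $Z$;
\item $\dv(b)\equiv D$ modulo $\ell$;
\item $D\cap Z$ is finite, and $D$ is regular at each point of $D\cap Z$.
\end{itemize}
\end{prop}

\begin{proof}
If $\LL$ is ample and $W\subset\XX$ is a closed subscheme, then $H^0(\XX,\LL^n)\to H^0(W,\LL^n|_W)$ is onto for all large $n$, by Serre's vanishing theorem (\cite[III.5.3]{Ha}). We use this twice.

The $b_C$ form a rational function $\bar b$ on $Z$ which is regular at the points of $S$. Let $S'$ be the finite set of its zeros and poles on $Z\setminus S$. Taking $W=S\cup S'$, we find an ample line bundle $\LL$ with a section $t$ which vanishes on $S'$ and at no point of $S$. Since $S$ meets every component of $Z$, the set $T=S\cup\{P\in Z: t(P)=0\}$ is finite. For large $n$, the product $\bar s=\bar b\,t^{\ell n}$ is a regular section of $\LL^{\ell n}|_Z$ with no zero outside $T$.

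At each $P\in T$, trivialize $\LL$. We claim that the germ of $\bar s$ has a lift $s_P\in\OO_P\setminus\mm_P^2$. If $P\in S$, take $b_Pt^{\ell n}$. If $P\notin S$, then $Z$ has a local equation $z\notin\mm_P^2$; take any lift, and add $z$ to it if it lies in $\mm_P^2$.

Now let $W$ be defined by the product $\II_Z\II_T$ of the ideals of $Z$ and $T$. It does not depend on $n$, it equals $Z$ away from $T$, and its ideal at $P\in T$ lies in $\mm_P^2$. The section $\bar s|_{Z\setminus T}$ and the germs $s_P$ glue to a section of $\LL^{\ell n}|_W$. For large $n$ this extends to a section $s$ on $\XX$. Then $s|_Z=\bar s$, and $s\equiv s_P\not\equiv0$ modulo $\mm_P^2$ for $P\in T$. Take $b=s/t^{\ell n}$ and $D=\dv(s)$.
\end{proof}

\section{Cyclic algebras}

Let $k$ be a global field or a non-archimedean local field, possibly of characteristic $\ell$. We regard a local field as having a single place. For $\chi\in H^1(k,\Z/\ell)$ and $c\in k^*$, let $(\chi,c)\in{}_\ell\Br(k)$ be the class of the cyclic algebra. If $L/k$ is the extension cut out by $\chi$, then $c\mapsto(\chi,c)$ identifies $k^*/N_{L/k}L^*$ with the kernel of $\Br(k)\to\Br(L)$ (\cite[\S4.7]{GS}).

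We use the following facts from class field theory (\cite[Ch.\ VI, VII]{CF}). A Brauer class which vanishes over every completion $k_w$ is zero. At a finite place $w$ there is an isomorphism $\inv_w:{}_\ell\Br(k_w)\to\Z/\ell$, and
\begin{equation}\label{inv}
\inv_w(\chi,c)=w(c)\,\chi(w)\qquad\text{if $\chi$ is unramified at $w$.}
\end{equation}

\begin{prop}\label{cft}
Let $\chi\in H^1(k,\Z/\ell)$ and $\beta\in\Br(k)$, and let $S$ be a finite set of finite places. Suppose that $\beta=(\chi,c_w)$ over $k_w$ for $w\in S$, where $c_w\in k_w^*$, and that $\beta$ vanishes at all other places. Then $\beta=(\chi,b)$ for some $b\in k^*$, which can be taken arbitrarily close to $c_w$ at all $w\in S$.
\end{prop}

\begin{proof}
The class $\beta$ vanishes over every completion of $L$, hence over $L$. So $\beta=(\chi,c)$ for some $c\in k^*$. For $w\in S$ we have $(\chi,c_w/c)=0$ over $k_w$, so $c_w/c$ is the norm of some $z_w\in(L\otimes_kk_w)^*$. By weak approximation choose $z\in L^*$ close to all the $z_w$, and put $b=cN_{L/k}(z)$.
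\end{proof}

\section{Theorems of Kato}\label{sec-kato}

Let $K$ be a global field or a non-archimedean local field containing $\rho$, and $F$ the function field of a curve over $K$, with $K$ algebraically closed in $F$. Let $R$ be the field of constants of $K$ if $K$ is global of positive characteristic, and the ring of integers of $K$ otherwise. Let $\XX$ be a \emph{model} of $F$, that is, a regular integral scheme, projective and flat over $R$, with function field $F$.

The closed points of $\XX$ have finite residue fields. For an irreducible curve $C$, the field $\kappa(C)$ is global or local, and each of its finite places is centered at a closed point of $C$. A regular closed point $P$ of $C$ is the center of exactly one such place; we write $\ord_P$ and $\inv_P$ for its valuation and its invariant.

For every irreducible curve $C$, including those with $\chr\kappa(C)=\ell$, there is a residue map $\partial_C:H^3(F,\Z/\ell(2))\to{}_\ell\Br(\kappa(C))$ (\cite[\S1]{K}). It factors through $H^3(F_C,\Z/\ell(2))$ and is the usual residue if $\chr\kappa(C)\neq\ell$. With a suitable sign convention,
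\begin{equation}\label{res}
\partial_C\big(\chi\cdot(u)\cdot(g)\big)=\nu_C(g)\,\big(\chi(C),u(C)\big)
\end{equation}
whenever $\chi$ is unramified at $C$, $u$ is a unit at $C$ and $g\in F^*$. We say that $\zeta$ is \emph{unramified outside} a closed set $Y$ if $\partial_C\zeta=0$ for all $C\not\subset Y$.

\begin{theorem}[Kato]\label{kato}
Let $\zeta\in H^3(F,\Z/\ell(2))$.
\begin{enumerate}
\item[(i)] Let $C_1,\dots,C_r$ be distinct irreducible curves through a closed point $P$, all regular at $P$. If $\partial_C\zeta=0$ for every other irreducible curve $C$ through $P$, then $\sum_i\inv_P(\partial_{C_i}\zeta)=0$.
\item[(ii)] If $\zeta$ is trivial at the real places and $\partial_C\zeta=0$ for all $C$, then $\zeta=0$.
\end{enumerate}
\end{theorem}

Part (i) is a case of \cite[Proposition 1.7]{K}. Part (ii) is \cite[Proposition 5.2]{K} for $p$-adic $K$. For a number field, one applies this to $\XX\times_RR_\nu$ at each finite place $\nu$, and uses the injectivity of $H^3(F,\Z/\ell(2))\to\prod_\nu H^3(F_\nu,\Z/\ell(2))$, the product being over all places (\cite[Theorem 0.8(2)]{K}). In positive characteristic see \cite[p.~790]{CTSS} for global $K$, and \cite[Theorem 8.1]{KS} for both global and local $K$.

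\begin{lemma}\label{real}
\begin{enumerate}
\item[(i)] If $\zeta$ is trivial at the real places, then each $\partial_C\zeta$ vanishes at the real places of $\kappa(C)$.
\item[(ii)] Let $a,b,f\in F^*$, with $a-1$ a square if $\ell=2$. Then $[a)\cdot(b)\cdot(f)$ is trivial at the real places.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A real place $w$ of $\kappa(C)$ lies over a real place $\nu$ of $K$ and defines a real point of $\XX\times_RK_\nu$. A parameter at $C$ is a parameter at this point. Hence the image of $\partial_C\zeta$ in $\Br(\kappa(C)_w)$ is a residue of $\zeta\otimes F_\nu=0$.

(ii) If $K$ has a real place $\nu$, then $\ell=2$, and $a=1+x^2$ is a norm from $F_\nu(\sqrt{-1})$. So over $F_\nu$ the symbol is a corestriction from this field, which has cohomological dimension one by Tsen's theorem.
\end{proof}

\begin{cor}\label{vanish}
Let $\xi\in H^3(F,\Z/\ell(2))$ be trivial at the real places and unramified outside an effective divisor $D$. Suppose that for each component $C$ of $D$, the class $\partial_C\xi$ vanishes at the finite places centered at non-regular points of $D$. Then $\xi=0$.
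\end{cor}

\begin{proof}
If $D$ is regular at a closed point $P\in C$, then $C$ is the only component of $D$ through $P$, and it is regular there. So $\inv_P(\partial_C\xi)=0$ by (\ref{kato}(i)). With the hypothesis and (\ref{real}(i)), this shows that $\partial_C\xi$ vanishes at all places of $\kappa(C)$. Hence $\partial_C\xi=0$, and (\ref{kato}(ii)) applies.
\end{proof}

\section{Divisibility by a symbol of degree two}\label{sec-div}

We keep the notation of \S\ref{sec-kato}. Let $Y\subset\XX$ be a non-empty curve with regular components and normal crossings, such that $\ell$ is invertible on $\XX\setminus Y$. We call the singular points of $Y$ \emph{nodes}. Let $\PP\subset Y$ be a finite set of closed points which contains the nodes and meets every component, and let $A$ be the semi-local ring of $\XX$ at $\PP$. The ideal of $Y$ in $A$ is invertible, hence principal. Fix a generator $f$. Fix also $a\in A^*$ such that $\chi=[a)$ is unramified on $A$, with $a-1$ a square if $\ell=2$.

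\begin{theorem}\label{divisible}
Let $\zeta\in H^3(F,\Z/\ell(2))$ be trivial at the real places and unramified outside $Y$. Suppose that for each node $P$ there is $c_P\in\OO_P\setminus\mm_P^2$ such that, for both components $C$ of $Y$ through $P$, we have $c_P(C)\neq0$ and
\begin{equation}\label{node}
\inv_P(\partial_C\zeta)=\ord_P\big(c_P(C)\big)\,\chi(P).
\end{equation}
Then $\zeta=[a)\cdot(b)\cdot(f)$ for some $b\in F^*$.
\end{theorem}

\begin{proof}
Let $Z$ be the union of the supports of $\dv(a)$ and $\dv(f)$. It contains $Y$. Its other components avoid $\PP$, and so contain no node. On $\XX\setminus Z$ the functions $a$, $f$ and $\ell$ are units. Choose a finite set $S\subset Z$ as in (\ref{lift}), and put $c_P=1$ for each $P\in S$ which is not a node.

\smallskip
\emph{Step 1: the function on $Z$.}
For $P\in S$ and a component $C$ of $Z$ through $P$, let $\eta_{C,P}\in\OO_P$ be the product of local equations of the other components of $Z$. The image $J_{C,P}$ of $\eta_{C,P}\mm_P^2$ in $\OO_{C,P}$ is a non-zero ideal. We choose $b_C\in\kappa(C)^*$, for each component $C$ of $Z$, so that
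\begin{equation}\label{close}
b_C-c_P(C)\in J_{C,P}\qquad\text{for all }P\in S\cap C.
\end{equation}
If $C\not\subset Y$, take $b_C=1$. Suppose that $C\subset Y$. At a node $P$ the classes $\partial_C\zeta$ and $(\chi(C),c_P(C))$ have the same invariant, by \eqref{inv} and \eqref{node}. At all other places of $\kappa(C)$ the class $\partial_C\zeta$ vanishes, by (\ref{kato}(i)) and (\ref{real}(i)). So (\ref{cft}) gives $b_C$ satisfying \eqref{close} and
\begin{equation}\label{match}
\partial_C\zeta=(\chi(C),b_C).
\end{equation}

\smallskip
\emph{Step 2: the lift.}
Let $P\in S$. By \eqref{close}, for each component $C$ through $P$ there is $y_C\in\mm_P^2$ with $b_C=(c_P+\eta_{C,P}\,y_C)(C)$. Put
$$b_P=c_P+\sum_{C\ni P}\eta_{C,P}\,y_C.$$
Then $b_P\notin\mm_P^2$. Since $\eta_{C,P}$ vanishes on the components other than $C$, we have $b_P(C)=b_C$ for all $C$ through $P$. Thus (\ref{lift}) applies; let $b$ and $D$ be as given there.

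\smallskip
\emph{Step 3: the residues.}
The class $\xi=\zeta-\chi\cdot(b)\cdot(f)$ is trivial at the real places, by (\ref{real}(ii)). Let $C$ be an irreducible curve on $\XX$.
\begin{itemize}
\item If $C\subset Y$, then $\nu_C(f)=1$, and $\partial_C\xi=0$ by \eqref{res} and \eqref{match}.
\item If $C\subset Z$ and $C\not\subset Y$, then $b(C)=1$ and $\chr\kappa(C)\neq\ell$. So $b$ is an $\ell^{\rm th}$ power in $F_C$, and $\partial_C\xi=\partial_C\zeta=0$.
\item If $C\not\subset Z$, write $\xi=\zeta+\chi\cdot(f)\cdot(b)$. By \eqref{res},
$$\partial_C\xi=\nu_C(b)\,\big([a(C)),f(C)\big).$$
\end{itemize}
Hence $\xi$ is unramified outside $D$, and the last formula applies to every component $C$ of $D$. A non-regular closed point $P$ of $D$ is not on $Z$, so $a$, $f$ and $\ell$ are units at $P$. By \eqref{inv}, $\partial_C\xi$ vanishes at every place centered at $P$. Therefore $\xi=0$ by (\ref{vanish}).
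\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
Let $K$, $F$ and $\ell$ be as in (\ref{intro}), and let $\zeta\in H^3(F,\Z/\ell(2))$ be trivial at the real places. Then $\zeta=[a)\cdot(b)\cdot(f)$ for some $a,b,f\in F^*$.
\end{theorem}

\begin{proof}
We may replace $K$ by its algebraic closure in $F$. If $K=\mathbb C$, then $\zeta=0$. If $K=\mathbb R$, then $\ell=2$ and $F(\sqrt{-1})$ has cohomological dimension one. By the exact sequence of this quadratic extension, multiplication by $(-1)$ maps $H^n(F,\Z/2)$ onto $H^{n+1}(F,\Z/2)$ for $n\geq1$. So $\zeta=(-1)\cdot(-1)\cdot(f)$ for some $f$.

In the other cases we are in the situation of \S\ref{sec-kato}. There is a model of $F$ (\cite{Li}), and $\zeta$ extends to an \'etale cohomology class on a dense affine open subset where $\ell$ is invertible. Embedded resolution of the complement (\cite[Tag 0BIC]{St}) gives a model $\XX$ and a curve $Y$ as in \S\ref{sec-div}, with $\zeta$ unramified outside $Y$. Choose $\PP$, $A$ and $f$ as there.

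At each node $P$, label the two components of $Y$ through $P$ as $C_1,C_2$, in either order, and let $\pi_1,\pi_2$ be local equations for them. Put
$$e_P=\inv_P(\partial_{C_1}\zeta),\qquad c_P=\pi_1^{\ell-1}+\pi_2\in\OO_P\setminus\mm_P^2.$$
By (\ref{kato}(i)), $\inv_P(\partial_{C_2}\zeta)=-e_P$. Take $a$ from (\ref{cyclic}), with $\chi(P)=e_P$ at each node. Since $c_P$ has order $1$ on $C_1$ and order $\ell-1$ on $C_2$, condition \eqref{node} holds. The theorem follows from (\ref{divisible}).
\end{proof}

The last assertion of (\ref{intro}) follows, because a number field containing $\rho$ has no real place when $\ell\neq2$.

\section{An application}

\begin{theorem}\label{slots}
Let $F$ be the function field of a curve over a global or local field of characteristic different from $2$. Let $\zeta_1,\dots,\zeta_r\in H^3(F,\Z/2)$ be trivial at the real places. Then there exist $a,f,b_1,\dots,b_r\in F^*$ with $\zeta_i=(a)\cdot(b_i)\cdot(f)$ for all $i$.
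\end{theorem}

\begin{proof}
We follow the proof of (\ref{main}). Over $\mathbb R$ or $\mathbb C$ take $a=f=-1$. Otherwise choose $\XX$, $Y$, $\PP$ and $f$ so that every $\zeta_i$ is unramified outside $Y$. Take $a$ from (\ref{cyclic}), with $\chi(P)=1\in\Z/2$ at every node. Fix $i$. By (\ref{kato}(i)), the two residues of $\zeta_i$ at a node $P$ have the same invariant. Put $c_P=\pi_1+\pi_2$ if this invariant is $1$, and $c_P=1$ if it is $0$. Then \eqref{node} holds, and (\ref{divisible}) gives $b_i$.
\end{proof}

\end{document}
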